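\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\co}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\dlog}{\operatorname{dlog}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Global $F$-regularity of orbit closures]
{A short proof that $B\times B$-orbit closures are globally $F$-regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed
field of positive characteristic, with Borel subgroup $B$. He and
Thomsen proved that the $B\times B$-orbit closures in a projective
equivariant embedding of $G$ are globally $F$-regular. We give a short
proof which stays inside the given embedding. A degree count shows that
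one explicit Frobenius splitting is compatible with all orbit closures.
Normality follows by descending induction, and these two facts imply the
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed
field $k$, and fix a Borel subgroup $B$. By an embedding of $G$ we mean
a normal variety $X$ which contains $G$ as a dense open subset, and to
which the two-sided action of $G\times G$ extends. He and Thomsen
\cite[Thm.~8.1]{HT} proved that if $X$ is projective and $k$ has positive
characteristic, then every $B\times B$-orbit closure in $X$ is globally
$F$-regular. It follows that these varieties are normal and
Cohen--Macaulay for all $X$ and $k$, and have rational singularities in
characteristic $0$. The purpose of this paper is to give a simpler proof,
with no restriction on $G$, on the embedding or on the characteristic.

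The closures of double cosets $BgB$ had been treated by Brion and Polo
\cite{BP} and by Brion and Thomsen \cite{BT}. The proof in \cite{HT}
takes the main theorem of \cite{BT} as its starting point, and so also
depends on the $F$-regularity of Schubert varieties \cite{LPT}. It
extends Springer's description \cite{Sp} of the closure order from the
wonderful compactification to toroidal embeddings, and deduces a
compatible splitting by a case analysis. It then uses canonical
splittings of Bott--Samelson type varieties, and reaches general
embeddings through a vanishing theorem. We know of no other proof of
the full statement. Recent work on symmetric spaces \cite{BS} also goes
through the wonderful compactification and toroidal embeddings.

None of these tools is used below. The proof has three steps.
\begin{enumerate}
\item Each orbit closure is the centre of a monomial valuation in the
coordinates of a translated big cell of $G$. A count of degrees shows
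that one explicit splitting $\phi$ of the field $k(G)$ respects these
valuations. This proves at once that $\phi$ is regular on $X$ and that
it is compatible with every orbit closure.
\item By descending induction, the non-normal locus of an orbit closure
$Y$ is $G\times G$-stable. It therefore lies in a
$B^-\times B^-$-stable divisor of $X$ not containing $Y$. The iterates of
$\phi$ remove poles along this divisor, and so $Y$ is normal.
\item Once $Y$ is normal, the iterates of $\phi$ also remove poles along
the complement of its open orbit. This gives global $F$-regularity.
\end{enumerate}
Besides basic facts on reductive groups, we quote the Cartier operator,
the Iwahori decomposition, Sumihiro's embedding theorem, the basic
property of the Steinberg module, and Smith's criterion for global
$F$-regularity.

Several ingredients come from earlier work. The splitting is the one of
\cite{BP} and \cite{Ri}, see also \cite[Thm.~6.2.7]{BK} and \cite{LT}.
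Its compatibility with all orbit closures was first proved in \cite{HT}.
The orbit representatives are those of Renner \cite{Re} in the case of
monoids, and the grading in step (1) is suggested by the relation between
orbits and Bia\l ynicki-Birula cells \cite{BL}. For splittings and
monomial valuations in general see \cite{D}. The induction in step (2)
is Brion's \cite[Thm.~2]{B}, following Seshadri; see \cite{L} for a
recent variant. Brion's theorem assumes that $Y$ contains no
$G\times G$-orbit, that $GYG$ is normal, and that certain maps are
birational. The first condition already fails in the space of square
matrices, and we use $\phi$ to dispense with all three. Deducing
normality from a splitting goes back to \cite{MS}. Step (3) is the
argument applied to Bott--Samelson type varieties in \cite{LPT} and
\cite{HT}. What we add is the valuation argument in step (1) and the
completion of Brion's induction in step (2).

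Sections 2 and 3 fix notation and recall what is needed about Frobenius
splitting. Section 4 contains four elementary lemmas on orbits. Step (1)
is carried out in Section 5, and steps (2) and (3) in Section 6.
Section 7 records the usual passage to characteristic $0$.

\section{Notation}

Varieties are irreducible, and subvarieties are closed. Let
$T\subset B$ be a maximal torus and $B^-$ the opposite Borel subgroup.
Let $R$ be the root system, the roots of $B$ being positive, and let
$\rho$ be half the sum of the positive roots. For $\beta\in R$ fix a
parametrization $u_\beta:\mathbb G_a\to U_\beta$ of the root subgroup.
The value of a character $\mu$ at $t\in T$ is written $t^\mu$.

Put $\bG=G\times G$, $\bB=B\times B$ and $\bB^-=B^-\times B^-$, and write
$gxh$ for $(g,h^{-1})\cdot x$. An \emph{orbit closure} is the closure of
a $\bB$-orbit.

Unless stated otherwise, $k$ has characteristic $p>0$ and $X$ is a
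projective embedding of $G$. By \cite{Su} we may regard $X$ as a
$\bG$-stable subvariety of $\mathbb P(V)$ for some $\bG$-module $V$. We
fix a vector $v\in V$ lying over $1\in G$.

\section{Preliminaries on Frobenius splitting}

\subsection{Splittings}
An additive map $\phi$ from a function field $k(Y)$ to itself is
\emph{$p^{-1}$-linear} if $\phi(f^pg)=f\phi(g)$. It is a
\emph{splitting} of the variety $Y$ if moreover $\phi(\co_Y)\subset\co_Y$
and $\phi(1)=1$. It is \emph{compatible} with a subvariety $Z$ if it
preserves the ideal sheaf of $Z$, and then it induces a splitting
$\phi_Z$ of $Z$. A splitting satisfies
\begin{equation}\label{root}
f=\phi^e(f^{p^e})\qquad (f\in k(Y),\ e\ge 0).
\end{equation}

\begin{lem}\label{poles}
Let $D$ be an effective Cartier divisor on a normal variety $Y$, and let
$\phi$ be a splitting of $Y$ compatible with each component of $D$. Then
$\phi^e(\co_Y(D))\subset\co_Y$ for $e\gg0$.
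\end{lem}

\begin{proof}
Let $q=p^e$ exceed all multiplicities of $D$. By normality it is enough
to work in the local ring $A$ of a component of $D$. Let $z$ be a
uniformizer. The stalk of $\co_Y(D)$ lies in $z^{1-q}A$, and
$\phi^e(z^{1-q}A)=z^{-1}\phi^e(zA)\subset A$.
\end{proof}

\subsection{The Cartier operator and monomial valuations}
Let $K=k(z_1,\dots,z_d)$ be a purely transcendental extension. Let $\tau$
be the $p^{-1}$-linear map of $K$ which sends a Laurent monomial $z^m$ to
$z^{m/p}$ if $m\in p\mathbb Z^d$, and to $0$ otherwise. The Cartier
operator $C$ on rational $d$-forms is given by
\begin{equation}\label{cartier}
C(f\dlog z)=\tau(f)\dlog z,\qquad
\dlog z=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}.
\end{equation}
It does not depend on the choice of the $z_i$, and it preserves regular
forms on any smooth variety with function field $K$ \cite[\S1.3]{BK}.

Any choice of integers $\nu(z_i)$ defines a \emph{monomial valuation}
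$\nu$ of $K$, whose value on a Laurent polynomial is the least value of
its monomials. It satisfies
\begin{equation}\label{toric}
\nu(\tau(f))\ge \nu(f)/p\qquad(f\in K).
\end{equation}
This is clear for Laurent polynomials, and any $f$ can be written as
$a/b^p$ with Laurent polynomials $a$ and $b$.

\subsection{Global $F$-regularity}
A domain $A$, essentially of finite type over a perfect field of
characteristic $p$, is \emph{strongly $F$-regular} if for each $c\ne0$
some $A$-linear map $F^e_*A\to A$ with $e>0$ sends $c$ to $1$. This is a
local property, which holds for regular rings and implies that $A$ is
normal and Cohen--Macaulay \cite{HH}. A projective variety is
\emph{globally $F$-regular} if the section ring of an ample line bundle
is strongly $F$-regular. Its local rings are then strongly $F$-regular.
We use the following part of \cite[Thm.~3.10]{S2}.

\begin{thm}[Smith]\label{smith}
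Let $D$ be an ample effective Cartier divisor on a projective variety
$Y$, with $Y\setminus D$ smooth. If for some $e>0$ there is an
$\co_Y$-linear map $F^e_*\co_Y(D)\to\co_Y$ sending $1$ to $1$, then $Y$
is globally $F$-regular.
\end{thm}

\section{$B\times B$-orbits}

\subsection{Base points}
For a cocharacter $\lambda$ of $T$ put
$x_\lambda=\lim_{s\to0}\lambda(s)\in X$. This point commutes with $T$.
Letting $s\to0$ in the relation
$\lambda(s)u_\beta(y)=u_\beta(s^{\langle\beta,\lambda\rangle}y)\lambda(s)$,
we find for $u\in U_\beta$ that
\begin{equation}\label{rules}
\begin{cases}
ux_\lambda=x_\lambda &\text{if }\langle\beta,\lambda\rangle<0,\\
ux_\lambda=x_\lambda u &\text{if }\langle\beta,\lambda\rangle=0,\\
x_\lambda u=x_\lambda &\text{if }\langle\beta,\lambda\rangle>0.
\end{cases}
\end{equation}

\begin{lem}\label{reps}
Every $\bB$-orbit in $X$ contains a point $nx_\lambda$ with
$n\in N_G(T)$. There are finitely many orbits, so every $\bB$-stable
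subvariety of $X$ is an orbit closure.
\end{lem}

\begin{proof}
Let $x\in X$. A curve through $x$ which meets $G$ gives an element
$g(s)\in G(k((s)))$ with limit $x$. By the Iwahori decomposition
\cite{IM,Rz}, we have $g(s)=b(s)\,n\lambda(s)\,b'(s)$ for some $n$ and
$\lambda$, and some $b,b'\in G(k[[s]])$ with $b(0),b'(0)\in B$. Hence
$x=b(0)\,nx_\lambda\,b'(0)$.

The orbit depends only on $nT$ and $x_\lambda$. There are finitely many
points $x_\lambda$, since each is represented by a sum of some of the
weight components of $v$ for the left action of $T$.
\end{proof}

Given $n$ and $\lambda$, consider the positive system
\begin{equation}\label{psi}
\Psi=\{\beta\in R:\langle\beta,\lambda\rangle<0\}\cup
\{\beta>0:\langle\beta,\lambda\rangle=0\}.
\end{equation}
Let $U_1$ be the product of the $U_\beta$ with $\beta\in-\Psi$ and
$n\beta>0$. Let $U_2$ be the product of the $U_\beta$ with $\beta\in\Psi$
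and $\beta>0$. These are groups, and the order of the factors is
immaterial.

\begin{lem}\label{param}
We have $Bnx_\lambda B=nU_1Tx_\lambda U_2$.
\end{lem}

\begin{proof}
The group $n^{-1}Bn$ is the product of $U_1$, $T$ and some $U_\beta$ with
$\beta\in\Psi$. For such $\beta$, \eqref{rules} gives
$U_\beta x_\lambda\subset x_\lambda B$. Hence
$Bnx_\lambda B=nU_1x_\lambda B$. A positive root outside $\Psi$ pairs
positively with $\lambda$, so \eqref{rules} also gives
$x_\lambda B=Tx_\lambda U_2$.
\end{proof}

\subsection{Minimal parabolic subgroups}
Let $P\supset\bB$ be a minimal parabolic subgroup of $\bG$, so that
$P/\bB\simeq\mathbb P^1$. For a closed $\bB$-stable subset $Y$ of $X$ put
$$P\times_{\bB}Y=\{(g\bB,x)\in P/\bB\times X: g^{-1}\cdot x\in Y\}.$$
This is a locally trivial bundle over $\mathbb P^1$ with fibre $Y$. The
second projection is a proper map $\pi$ onto the closed set $P\cdot Y$.

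\begin{lem}\label{raise}
If $Y$ is an orbit closure and $P\cdot Y\ne Y$, then
$k(P\times_{\bB}Y)$ is a finite purely inseparable extension of
$k(P\cdot Y)$.
\end{lem}

\begin{proof}
Let $x=nx_\lambda$ lie in the dense orbit of $Y$. As $P\cdot x$ is open
in $P\cdot Y$, it suffices to show that $\pi^{-1}(x)$ is one point. Since
also $x=x_{n\lambda n^{-1}}\,n$, the two factors of $\bG$ play symmetric
roles. So let $P=B\times P_\alpha$ with $\alpha$ a simple root. Then
$\pi^{-1}(x)=\{gB\in P_\alpha/B:xg\in Y\}$. This is a proper closed
subset of $\mathbb P^1$, because $P\cdot x\not\subset Y$.

Choose $\beta=\pm\alpha$ with $\langle\beta,\lambda\rangle>0$ if this is
possible, and with $n\beta>0$ otherwise. In both cases
$xU_\beta\subset Bx$ by \eqref{rules}. So the finite set $\pi^{-1}(x)$ is
stable under the connected group $U_\beta$, which has only one fixed
point in $P_\alpha/B$.
\end{proof}

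\subsection{Opposite divisors}
The next lemma is a case of a standard fact on spherical varieties
\cite{K}. Here it has a direct proof.

\begin{lem}\label{divisor}
Let $S\subset X$ be closed and $\bG$-stable, and let $Y\not\subset S$ be
an orbit closure. Then some $\bB^-$-stable effective Cartier divisor on
$X$ contains $S$ but not $Y$.
\end{lem}

\begin{proof}
Let $nx_\lambda$ lie in the dense orbit of $Y$, so that
$x_\lambda\notin S$. Let $M$ be the degree $m$ part of the ideal of $S$
in the homogeneous coordinate ring of $X$. Take $m$ so large that $M$
does not vanish at $x_\lambda$. Decompose $M=\bigoplus M_d$, where
$c\in M_d$ means that $c(\lambda(s)\,\cdot)=s^dc$. For a suitable integer
$a$, the vector $v_0=\lim_{s\to 0} s^{-a}\lambda(s)v$ represents
$x_\lambda$. For $0\ne c\in M_d$ we have
$$c(v_0g)=\lim_{s\to0}s^{d-ma}c(vg)\qquad(g\in G).$$
Hence $d\ge ma$, with equality exactly when $c$ does not vanish
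identically on $x_\lambda G$.

Thus $M_{ma}$ is the lowest nonzero piece of the $\bG$-module $M$. It is
therefore stable under a Borel subgroup of $\bG$, and contains an
eigenvector of that subgroup. A translate of this eigenvector is a
$\bB^-$-eigenvector $c\in M$ which does not vanish identically on
$\bG\cdot Y$. As $\bB^-\cdot Y=\bB^-\bB\cdot Y$ is dense in $\bG\cdot Y$,
the divisor of $c$ does not contain $Y$.
\end{proof}

\section{Frobenius splitting of the orbit closures}

The aim of this section is the following statement.

\begin{prop}\label{split}
There is a splitting of $X$ compatible with all $\bB$-stable and all
$\bB^-$-stable subvarieties.
\end{prop}

\subsection{The map $\phi$}
Let $E$ be the simple module of highest weight $\rho$ for the central
cover of $G$ obtained by adjoining $\rho$ to the character group. Choose
nonzero vectors $v_\pm\in E$ and $\xi_\pm\in E^*$ of weights $\pm\rho$,
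and put $c_\pm(g)=\xi_\pm(gv_\pm)$. The product $c_+c_-$ is a regular
function on $G$ itself, as the weights of $E\otimes E$ lie in the root
lattice. Computations with a single factor take place on the cover.

Let $\theta$ be a nonzero bi-invariant form of top degree on $G$. Define
a $p^{-1}$-linear map $\phi$ of $k(G)$ by
$$C(f\Omega)=\phi(f)\,\Omega,\qquad \Omega=\frac{\theta}{c_+c_-}.$$
Equivalently $\phi(f)\theta=C((c_+c_-)^{p-1}f\theta)$, so
$\phi(\co_G)\subset\co_G$.

\subsection{Coordinates}
Let $n\in N_G(T)$, and let $\Psi\subset R$ be any positive system, with
half-sum $\rho_\Psi$. Fixing an order of the roots, we obtain coordinates
$z=(y,t)\in\mathbb A^R\times T$ on an open subset of $G$ by writing
\begin{equation}\label{chart}
g=n\,u^-\,t\,u^+,\qquad u^\pm=\prod_{\beta\in\pm\Psi}u_\beta(y_\beta).
\end{equation}
Every weight of $E$ is obtained from $\rho_\Psi$ by subtracting roots in
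$\Psi$. Therefore
\begin{equation}\label{poly}
h_\pm:=t^{-\rho_\Psi}c_\pm\ \in\
k\bigl[\,y_\beta\ (\beta\in R),\ t^{-\beta}\ (\beta\in\Psi)\,\bigr].
\end{equation}
By invariance, $\theta$ is a scalar multiple of
$t^{2\rho_\Psi}\,dy\wedge\dlog t$. So $\Omega$ is a scalar multiple of
$H^{-1}\dlog z$, where
$$H=\frac{h_+h_-}{\prod_{\beta\in R}y_\beta}.$$
By \eqref{cartier} we get, up to a nonzero constant factor,
\begin{equation}\label{formula}
\phi(f)=\tau(H^{p-1}f).
\end{equation}

We say that a valuation $\nu$ of $k(X)$ is \emph{centred at} a subvariety
$Z$ if it is nonnegative on $\co_{X,Z}$ and positive on the maximal
ideal of this ring.

\begin{lem}\label{valuation}
For every orbit closure $Z$ there is a valuation $\nu$ centred at $Z$
such that $\nu(\phi(f))\ge\nu(f)/p$ for all $f\in k(G)$.
\end{lem}

\begin{proof}
Write $Z=\overline{Bnx_\lambda B}$, and use the coordinates
\eqref{chart} with $\Psi$ as in \eqref{psi}. Let $\epsilon$ be the sum of
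the positive coroots, and put $\delta=n^{-1}\epsilon n$. Let $\gamma$ be
a positive multiple of $\epsilon$ such that $\gamma-\delta$ is dominant.
Replacing $\lambda$ by a large multiple changes neither $x_\lambda$ nor
$\Psi$, so we may assume that
\begin{equation}\label{large}
-\langle\beta,\lambda\rangle\ \ge\
\max\bigl(\langle\beta,\delta-\gamma\rangle,\,0\bigr)
\qquad(\beta\in\Psi).
\end{equation}

Grade functions by the action $g\mapsto\epsilon(s)^{-1}g\,\gamma(s)$ of
$\mathbb G_m$. Then $t^\mu$ has degree $\langle\mu,\gamma-\delta\rangle$,
and $y_\beta$ has the nonzero degree
$$d_\beta=\begin{cases}
-\langle\beta,\delta\rangle&\text{if }\beta\in-\Psi,\\
-\langle\beta,\gamma\rangle&\text{if }\beta\in\Psi.
\end{cases}$$
The function $c_+$ is homogeneous of degree
$\langle\rho,\epsilon+\gamma\rangle=\frac12\sum_{\beta\in R}|d_\beta|$,
and $t^{-\rho_\Psi}$ has degree $\frac12\sum_{\beta\in R}d_\beta$. Hence
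$h_+$ is homogeneous of degree $\sum_{\beta\in R}\max(d_\beta,0)$.

Let $\nu$ be the monomial valuation with
$$\nu(y_\beta)=\max(d_\beta,0),\qquad
\nu(t^\mu)=\langle\mu,\lambda\rangle .$$
By \eqref{large}, each generator of the ring in \eqref{poly} satisfies
$\nu\ge\max(\deg,0)$. It follows that
$$\nu(h_-)\ge0,\qquad
\nu(h_+)\ge\deg h_+=\sum_{\beta\in R}\nu(y_\beta).$$
Thus $\nu(H)\ge0$, and the required inequality follows from
\eqref{formula} and \eqref{toric}.

It remains to find the centre. In \eqref{chart} substitute
$s^{\nu(y_\beta)}y_\beta$ for $y_\beta$ and $t\lambda(s)$ for $t$. This
defines a morphism $\mathbb A^1\times\mathbb A^R\times T\to X$, and
$\nu(f)$ is the order along $s=0$ of the pull-back of $f$. The roots with
$d_\beta<0$ are exactly those of $U_1$ and $U_2$. So the divisor $s=0$
maps onto $nU_1Tx_\lambda U_2$, which is dense in $Z$ by
Lemma~\ref{param}. Hence $\nu$ is centred at $Z$.
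\end{proof}

\begin{lem}\label{nonzero}
We have $\phi(1)\ne0$.
\end{lem}

\begin{proof}
Use \eqref{chart} with $n=1$ and $\Psi$ the set of positive roots. By
\eqref{formula} it suffices to show that $H^{p-1}$ has a nonzero constant
term. Here $h_+=\xi_+(u^-v_+)$ and $h_-=\xi_-(u^+v_-)$ involve disjoint
sets of variables. By symmetry we need only show that
$\prod_{\beta<0}y_\beta^{p-1}$ occurs in $h_+^{p-1}$. Up to sign its
coefficient is $\xi_+^{\otimes(p-1)}(w)$, where
$$w=\Bigl(\prod_{\beta<0}e_\beta^{\,p-1}\Bigr)v_+^{\otimes(p-1)}
\in E^{\otimes(p-1)}$$
and $e_\beta=du_\beta(1)$ is the root vector.

The module generated by $v_+^{\otimes(p-1)}$ maps onto the Steinberg
module, the simple module of highest weight $(p-1)\rho$. Applied to a
highest weight vector, the monomials $\prod_{\beta<0}e_\beta^{a_\beta}$
with $0\le a_\beta<p$ give a basis of the Steinberg module
\cite[II.3.18]{J}. So $w\ne0$. Having weight $-(p-1)\rho$, the vector $w$
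is a nonzero multiple of $v_-^{\otimes(p-1)}$. Finally,
$\xi_+(v_-)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
A prime divisor $Z\subset X\setminus G$ is $\bG$-stable, hence an orbit
closure. The valuation of Lemma~\ref{valuation} is then a positive
multiple of the order along $Z$, so $\phi$ preserves $\co_{X,Z}$. Since
$\phi$ preserves $\co_G$ and $X$ is normal, $\phi$ preserves $\co_X$. As
$X$ is projective, $\phi(1)$ is a constant. By Lemma~\ref{nonzero} we may
rescale $\phi$ to a splitting.

Let now $Z$ be any orbit closure, and let $\nu$ be as in
Lemma~\ref{valuation}. A function $f\in\co_{X,Z}$ vanishes on $Z$ if and
only if $\nu(f)>0$, and then $\nu(\phi(f))>0$. So $\phi$ is compatible
with $Z$. Replacing $B$ by $B^-$ interchanges $c_+$ and $c_-$ and leaves
$\phi$ unchanged. This gives the assertion for $\bB^-$.
\end{proof}

\section{Global $F$-regularity of the orbit closures}

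We come to the theorem of He and Thomsen.

\begin{thm}\label{main}
Let $G$ be a connected reductive group over an algebraically closed field
of characteristic $p>0$. Every $B\times B$-orbit closure in a projective
embedding $X$ of $G$ is globally $F$-regular.
\end{thm}

Let $\phi$ be the splitting of Proposition~\ref{split}. We first prove
normality.

\begin{lem}\label{normal}
Every orbit closure $Y$ in $X$ is normal.
\end{lem}

\begin{proof}
By descending induction, assume that all orbit closures of larger
dimension are normal. Let $S\subsetneq Y$ be the non-normal locus. It is
closed and $\bB$-stable.

\smallskip
\emph{The set $S$ is $\bG$-stable.} Here we adapt \cite[\S3]{B}. It is
enough to show that $S$ is stable under each minimal parabolic subgroup
$P\supset\bB$. This is clear if $P\cdot Y=Y$. Otherwise $Z=P\cdot Y$ is
normal by induction. Put $Y'=P\times_{\bB}Y\subset\mathbb P^1\times Z$,
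with its projection $\pi:Y'\to Z$. Let $\mathcal A$ be the integral
closure of $\co_{Y'}$ in $k(Y')$. The sheaf
$\mathcal Q=\mathcal A/\co_{Y'}$ has support $P\times_{\bB}S$, and there
is an exact sequence
$$0\to\pi_*\co_{Y'}\to\pi_*\mathcal A\to\pi_*\mathcal Q\to
R^1\pi_*\co_{Y'}.$$
The last term is zero. Indeed, the projection
$\mathrm{pr}:\mathbb P^1\times Z\to Z$ has one-dimensional fibres, so
this term is a quotient of
$R^1\mathrm{pr}_*\co_{\mathbb P^1\times Z}=0$.

Let $f$ be a local section of $\pi_*\mathcal A$. It is integral over
$\co_Z$ because $\pi$ is proper, and some $f^{p^e}$ lies in $k(Z)$ by
Lemma~\ref{raise}. As $Z$ is normal, $f^{p^e}$ is a section of $\co_Z$.
Now $Y'$ is covered by copies of $\mathbb A^1\times Y$, which is split
because both factors are. So $f$ is a section of $\pi_*\co_{Y'}$ by
\eqref{root}. We conclude that $\pi_*\mathcal Q=0$.

Suppose that a component $W$ of $S$ is not $P$-stable. Then
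$W'=P\times_{\bB}W$ has the same dimension as $P\cdot W$, so
$W'\to P\cdot W$ is finite over a dense open subset. Since $W'$ is a
component of the support of $\mathcal Q$, the subsheaf
$\mathcal Q'\subset\mathcal Q$ annihilated by the ideal of $W'$ has
support $W'$. Hence $0\ne\pi_*\mathcal Q'\subset\pi_*\mathcal Q$, a
contradiction.

\smallskip
\emph{The set $S$ is empty.} By Lemma~\ref{divisor} there is a
$\bB^-$-stable effective Cartier divisor $D$ on $X$ which contains $S$
but not $Y$. Its components are compatible with $\phi$. Let
$X_0\subset X$ be an affine open subset which meets $Y$ and on which $D$
has an equation $c$. Put $A=k[X_0\cap Y]$, and let $\tilde A$ be its
normalization. Since $c$ vanishes on the support of $\tilde A/A$, we have
$c^m\tilde A\subset A$ for some $m$. Lemma~\ref{poles}, applied to $mD$
on the normal variety $X$, gives an $e$ with
$\phi^e(c^{-m}k[X_0])\subset k[X_0]$. As $c|_Y\neq0$, we may restrict
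this inclusion to $Y$. For $f\in\tilde A$ we obtain
$$f=\phi_Y^e(f^{p^e})\in\phi_Y^e(c^{-m}A)\subset A .$$
So $\tilde A=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the closure of a $\bB$-orbit $O$. In the homogeneous
coordinate ring of $Y$, the ideal of $Y\setminus O$ is nonzero and
$\bB$-stable. So it contains a homogeneous $\bB$-eigenvector of positive
degree. The divisor $D$ of this eigenvector is ample, and
$Y\setminus D=O$ is smooth. The components of $D$ are $\bB$-stable, hence
compatible with $\phi_Y$. By Lemmas \ref{normal} and \ref{poles}, some
iterate $\phi_Y^e$ maps $\co_Y(D)$ into $\co_Y$. It sends $1$ to $1$, so
Theorem~\ref{smith} applies.
\end{proof}

\subsection{Applications}
The consequences drawn in \cite{HT} follow in the usual way. For
instance, nef line bundles on an orbit closure in a projective embedding
have no higher cohomology, by \cite[Cor.~4.3]{S2}. The local statement is
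as follows.

\begin{cor}\label{local}
In characteristic $p>0$, the orbit closures in an arbitrary embedding of
$G$ are strongly $F$-regular, hence normal and Cohen--Macaulay.
\end{cor}

\begin{proof}
By \cite{Su}, the embedding is covered by $\bG$-stable open subsets which
embed equivariantly in projective spaces. Each of them is open in the
normalization of its closure, and this is a projective embedding of $G$.
Theorem~\ref{main} applies to it.
\end{proof}

\section{Characteristic $0$}

A variety in characteristic $0$ is of \emph{strongly $F$-regular type} if
it has a flat model over a finitely generated subring of $k$ whose closed
fibres are strongly $F$-regular. Such a variety has rational
singularities by \cite[Thm.~4.3]{S1}. The following reduction is the
standard one, as in \cite[\S9]{HT}.

\begin{thm}
If $k$ has characteristic $0$, every orbit closure $Z$ in an arbitrary
embedding $X$ of $G$ is of strongly $F$-regular type. In particular, it
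is normal and Cohen--Macaulay, with rational singularities.
\end{thm}

\begin{proof}
As in Corollary~\ref{local} we may take $X$ projective. Choose a finitely
generated subring $A\subset k$ over which the following are defined: the
split group $G$ with its subgroup $B$, the projective $\bG$-variety $X$,
the open immersion $G\subset X$, and the $\bB$-stable subvariety $Z$.
After inverting an element of $A$, the models $X_A$ and $Z_A$ are flat
with integral geometric fibres, and the geometric fibres of $X_A$ are
normal. Over the algebraic closure of the residue field at a closed
point, $X_A$ thus becomes a projective embedding, and $Z_A$ becomes an
orbit closure by Lemma~\ref{reps}. The latter is strongly $F$-regular by
Theorem~\ref{main}, and this property descends to the finite residue
field.
\end{proof}

\end{document}
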